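\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\rD}{\mathsf D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\sW}{\mathsf W}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ob}{Ob}
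\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title[Equivariant exceptional sequences]{Equivariant exceptional sequences beyond surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linearizable actions of finite groups on surfaces admit full equivariant exceptional sequences. We extend this to Fano threefolds without odd cohomology, up to an unavoidable obstruction from Klein four-groups, and show that it fails for Fano varieties of every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a smooth projective variety $X$ over an algebraically closed field $k$ of characteristic zero. The action is called
\begin{itemize}
\item \emph{linearizable} if $X$ is equivariantly birational to $\bP(V)$, for a representation $V$ of $G$, and, more generally,
\item \emph{coarsely linearizable} if all twists of $X$ by $G$-torsors, over field extensions of $k$, are rational \cite{KT}.
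\end{itemize}
We compare these properties with the existence of a full exceptional sequence in $\rD^b(X)$ that is
\begin{itemize}
\item \emph{$G$-invariant}, i.e., its terms are permuted by $G$, or even
\item \emph{$G$-equivariant}, i.e., in addition, each term admits a linearization for its stabilizer.
\end{itemize}
The main theorem of B\"ohning, von Bothmer, and Tschinkel \cite{BBT} provides a full $G$-equivariant exceptional sequence on every linearizable surface. They also point to a wider pattern: linearizable varieties with a full exceptional sequence often have an equivariant one. We determine how far this goes for Fano varieties.

Section~\ref{sect:equi} sets up an obstruction to linearizability, and Section~\ref{sect:derived} collects tools for exceptional sequences. In Section~\ref{sect:three}, we prove

\begin{theo*}
Let $X$ be a smooth Fano $G$-threefold with $h^{1,2}(X)=0$. If $X$ is linearizable, or only coarsely linearizable, then it has a full $G$-invariant exceptional sequence. The sequence is $G$-equivariant provided $G$ does not contain $C_2\times C_2$.
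\end{theo*}

The vanishing of $h^{1,2}$ is necessary for any full exceptional sequence to exist, and the condition on $G$ cannot be dropped (Example~\ref{exam:klein}). Theorem~\ref{theo:three} also classifies all Fano $G$-threefolds with a full $G$-invariant exceptional sequence. Earlier work, in the parallel setting of nonclosed fields and families, covers toric Fano threefolds \cite{BDM} and those of invariant Picard rank one \cite{Kuz}.

The hardest Fano threefolds for this problem are products. We treat them in Section~\ref{sect:surf}, where the theorem of \cite{BBT} becomes an equivalence:

\begin{theo*}
A smooth projective rational $G$-surface $S$ has a full $G$-equivariant exceptional sequence if and only if $S\times\bP^1$ is coarsely linearizable. In particular, it has one when $S\times\bP^1$ is linearizable.
\end{theo*}

The closest result is due to Elagin, Schneider, and Shinder, who construct canonical semiorthogonal decompositions for $G$-surfaces and decide when these consist of exceptional objects \cite[Proposition 5.2]{ESS}. Here the sequences are arbitrary, and the birational maps are three-dimensional.

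In Section~\ref{sect:four}, we show that neither theorem extends to higher dimensions:

\begin{theo*}
There is a quartic Del Pezzo surface $S$, with an action of $G=C_3\rtimes C_4$, such that for all $m\ge2$ the Fano variety $S\times\bP^m$ is linearizable and has a full exceptional sequence, while neither $S$ nor $S\times\bP^m$ has a full $G$-invariant one.
\end{theo*}

This surface was singled out by Prokhorov \cite{Pro}. The statement about sequences on $S$ itself is in \cite{BBT}, and stable linearizability of $S$ was proved by Tschinkel and Zhang \cite{TZ}. We give a short explicit linearization with the least possible number of additional variables, namely two.

We do not decide whether the first theorem holds for all threefolds with a full exceptional sequence, nor which other stably linearizable surfaces fail to have an equivariant one.

\section{Equivariant geometry}
\label{sect:equi}

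\subsection*{Terminology}
A $G$-variety is a smooth connected projective variety with a regular action of $G$. Since we pass to factors of products, the action is from now on allowed to have a kernel. We write $\sim_G$ for equivariant birationality; it implies birationality of all twists.

For $H\subseteq G$, the Amitsur group $\Am(X,H)\subseteq\rH^2(H,k^\times)$ consists of the obstructions to linearizing $H$-invariant line bundles. By \cite[Proposition 5.1]{KT}, it vanishes when all twists of $X$ by $H$-torsors have rational points. Thus coarsely linearizable varieties satisfy
\begin{itemize}
\item {\bf (Am)}: $\Am(X,H)=0$ for all $H\subseteq G$.
\end{itemize}
This condition passes from the source of a $G$-morphism to its target.

\subsection*{Quantum cohomology}
In the rest of this section, $k=\bC$. We use a numerical form of the theory of atoms of Katzarkov, Kontsevich, Pantev, and Yu \cite{KKPY}. An equivariant theory is developed in \cite{CKK}; we will only need the ordinary blowup formula.

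Let $Y$ be smooth, connected, and projective. Fix a homogeneous basis $\phi_a$ of $\bigoplus_{j\ge2}\rH^{2j}(Y,\bC)$ and put $t=\sum t_a\phi_a$. Let $\Lambda_Y$ be the ring of finite sums of homogeneous series
\[
\sum_\beta f_\beta(t)Q^\beta,\qquad \deg Q^\beta=-2K_Y\cdot\beta,\quad \deg t_a=2-\deg\phi_a,
\]
where the $f_\beta$ are polynomials and $\beta$ runs over effective classes in $\rH_2(Y,\bZ)$ modulo torsion. It is a domain, and it contains the structure constants of the quantum product
\[
(x*y,z)=\sum_{\beta,n}\frac{Q^\beta}{n!}\langle x,y,z,t,\dots,t\rangle_{0,n+3,\beta}.
\]
Choose an algebraically closed field $\Omega\supset\Lambda_Y$. The primitive idempotents of the even part decompose the algebra $\rH^*(Y)\otimes\Omega$ into \emph{blocks}. The \emph{type} $(a,b)$ of a block records the dimensions of its even and odd parts; the types do not depend on $\Omega$. We call a block \emph{large} if $3\le a<b$.

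\begin{prop}
\label{prop:blowup}
Let $f\colon\tilde Y\to Y$ be the blowup of a smooth connected subvariety $i\colon Z\hookrightarrow Y$ of codimension $c\ge2$. The types of the blocks of $\tilde Y$ are those of $Y$, together with $c-1$ copies of those of $Z$.
\end{prop}

\begin{proof}
We recall Iritani's theorem \cite[Theorem 5.18]{Ir1}, \cite[Sections 1 and 2]{Ir2}, at the level of algebras and with odd parameters set to zero. Put
\[
\bK=\bC(q^{1/(2c-2)}),\qquad \cR=\bK[[Q,\tilde\tau]],
\]
where $Q$ are the Novikov variables of $Y$ and $\tilde\tau$ are coordinates on $\rH^{\ev}(\tilde Y)$. Send the Novikov variables of $\tilde Y$ and $Z$ to
\[
Q^{f_*\beta}q^{-E\cdot\beta},\quad\text{respectively,}\quad Q^{i_*\beta}q^{-c_1(N_{Z/Y})\cdot\beta/(c-1)},
\]
with $E$ the exceptional divisor. Then there is an invertible formal change of variables $\tilde\tau\mapsto(\tau,\varsigma_1,\dots,\varsigma_{c-1})$, with values in $\rH^{\ev}(Y)\oplus\rH^{\ev}(Z)^{c-1}$, and a parity-preserving isomorphism of $\cR$-algebras
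\[
(\rH^*(\tilde Y)\otimes\cR,*_{\tilde\tau})\simeq(\rH^*(Y)\otimes\cR,*_\tau)\times\prod_j(\rH^*(Z)\otimes\cR,*_{\varsigma_j}).
\]
By the string and divisor equations, these algebras arise by base change from $\Lambda_{\tilde Y}$, $\Lambda_Y$, and $\Lambda_Z$: one replaces $t$ by the part of the parameter in degrees $\ge4$, and multiplies $Q^\beta$ by the exponential of the pairing of $\beta$ with the part in degree $2$. It remains to check that these homomorphisms to the domain $\cR$ are injective.

For $\tilde Y$, this holds because $\beta$ is determined by $f_*\beta$ and $E\cdot\beta$. For $Z$, use $Q$ and the components of $\tau,\varsigma_j$, minus their constant terms, as coordinates on $\cR$. Let $s$ and $s'$ be the coordinates coming from $\varsigma_j$ in degree $2$ and in degrees $\ge4$. The coefficient of $Q^d$ in the image of $\sum f_\beta Q^\beta$ is a finite sum
\[
\sum_{i_*\beta=d}c_\beta\,f_\beta(t^\circ+s')\,e^{s\cdot\beta},
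\]
with $c_\beta\in\bK^\times$ and $t^\circ$ constant. Distinct exponentials are linearly independent over polynomials, so injectivity follows. The same argument applies to $Y$.
\end{proof}

\subsection*{Twists over curves}
Let $W$ be a $G$-variety without odd cohomology, and let $C\to B$ be a connected \'etale $G$-cover of a smooth projective curve of genus $g\ge1$. For every $G$, there are such covers with $g\ge2$. Put
\[
Y=(W\times C)/G,
\]
and let $\iota\colon W\to Y$ be a fiber of $Y\to B$. The generic fiber is a twist of $W$. For $\Omega\supset\Lambda_Y$, let $A$ be the space $\rH^*(W)\otimes\Omega$ with the quantum product of $W$, specialized by
\begin{equation}
\label{eqn:A}
Q^\beta\mapsto Q^{\iota_*\beta},\qquad t\mapsto\iota^*t.
\end{equation}
The group $G$ acts on $A$ by algebra automorphisms.

\begin{lemm}
\label{lemm:borel}
The blocks of $Y$ correspond to the primitive idempotents $e$ of $A^G$. Their types are given by
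\[
a=2\dim eA^G,\qquad b=a+(2g-2)\dim eA.
\]
\end{lemm}

\begin{proof}
Stable maps of genus zero to $Y$ lie in fibers over $B$. Their moduli stack is the quotient of $\coprod_\beta\overline{\mathcal M}_{0,n}(W,\beta)\times C$ by $G$, and its virtual class pulls back to the product of the virtual class for $W$ with $[C]$. Hence the quantum product on
\[
\rH^*(Y)=(\rH^*(W)\otimes\rH^*(C))^G
\]
is computed by extending the Gromov--Witten invariants of $W$ linearly over $\rH^*(C)$. The degree along $C$ defines a filtration by ideals, with quotients the algebra $A^G$ and the $A^G$-modules $(A\otimes\rH^1(C))^G$ and $A^G$. Idempotents lift uniquely modulo nilpotent ideals. Finally, the Lefschetz fixed point formula gives $\rH^1(C)\simeq\bC^2\oplus\bC[G]^{2g-2}$.
\end{proof}

\begin{prop}
\label{prop:reduced}
Assume that $\dim W=3$ and $g\ge2$. If $W$ is coarsely linearizable, then $A^G$ is reduced.
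\end{prop}

\begin{proof}
The quantum cohomology of $\bP^n$ is semisimple already at $t=0$. By Lemma~\ref{lemm:borel}, with the trivial group, the product of $\bP^n$ with a curve of positive genus has no large blocks.

Points and curves have no large blocks, since $a\le2$. Neither do surfaces. Indeed, by Proposition~\ref{prop:blowup}, we may choose the birational model. Rational surfaces have no odd cohomology, and products of $\bP^1$ with irrational curves were just treated. Otherwise, we may assume that the canonical class is nef. Then quantum multiplication by a class of positive degree raises the cohomological degree. So there is only one block, and $a-b=c_2\ge0$.

By Proposition~\ref{prop:blowup} and weak factorization \cite{AKMW}, the existence of a large block is therefore a birational invariant of smooth projective fourfolds. Our assumption makes $Y$ birational to $\bP^3\times B$, so $Y$ has no large blocks. Lemma~\ref{lemm:borel} now gives $\dim eA^G=1$ for all $e$.
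\end{proof}

\section{Derived categories}
\label{sect:derived}

\subsection*{Terminology}
Let $X$ be a $G$-variety and $\chi$ the Euler pairing on $\rK_0(X)$. For $H\subseteq G$, let $\rK_0^H(X)$ be the Grothendieck group of $H$-linearized coherent sheaves. We put
\begin{align*}
\rK^-(X)&=\ker\Bigl(\sum_{g\in G}g^*\colon\rK_0(X)\to\rK_0(X)\Bigr),\\
\Ob(X,H)&=\operatorname{coker}\bigl(\rK_0^H(X)\to\rK_0(X)^H\bigr).
\end{align*}
Induction shows that $\Ob(X,H)$ is killed by $|H|$. An $H$-invariant exceptional object $E$ has automorphism group $k^\times$, so it defines a class $\alpha(E)\in\rH^2(H,k^\times)$, vanishing exactly when $E$ admits an $H$-linearization. For a vector bundle,
\begin{equation}
\label{eqn:rank}
\rk(E)\,\alpha(E)=\alpha(\det E)\in\Am(X,H).
\end{equation}

\subsection*{Orbits and linearizations}
The orthogonality statement in the next proof is well known, see \cite[Lemma 2.12]{BDM}.

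\begin{lemm}
\label{lemm:orbits}
Suppose $X$ has a full $G$-invariant exceptional sequence, with orbits of lengths $m_1,\dots,m_s$. After reordering the orbits,
\[
\rK^-(X)=M_1\oplus\dots\oplus M_s,\qquad \chi(M_i,M_j)=0\ \text{ for } i>j,
\]
where $(M_i,\chi)$ is the root lattice $A_{m_i-1}$. In particular, $\chi$ has determinant $\prod m_i$ on $\rK^-(X)$.
\end{lemm}

\begin{proof}
For distinct terms, write $E\to E'$ if $\Ext^*(E,E')\ne0$; then $E$ precedes $E'$. A loop or an oriented cycle on the set of orbits would produce, after translation by elements of $G$, an infinite chain of arrows. Thus the terms of each orbit are mutually orthogonal, and the orbits can be ordered semiorthogonally. The terms form a basis of $\rK_0(X)$. Let $M_i$ consist of the combinations of the terms of the $i$th orbit with coefficients summing to zero.
\end{proof}

\begin{lemm}
\label{lemm:lin}
\begin{enumerate}
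\item If $X$ has a full $G$-equivariant exceptional sequence, then $\Ob(X,H)=0$ for all $H\subseteq G$.
\item If $\Ob(X,H)=0$, then every $H$-invariant exceptional object admits an $H$-linearization.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The group $\rK_0(X)^H$ is spanned by the sums over $H$-orbits of terms, and these are linearized by induction.

(2) Let $E$ be such an object. For an $H$-linearized sheaf $F$, each $\Ext^j(F,E)$ is a projective representation with class $\alpha(E)$. Taking determinants, we get $\chi(x,E)\,\alpha(E)=0$ for all $x\in\rK_0^H(X)$. Now choose $x$ mapping to $[E]$.
\end{proof}

\subsection*{Blowups}
If $E$ is the exceptional divisor over a smooth rational curve $\Gamma$ in a threefold, $\cO_E(d)$ denotes the pullback of the line bundle of degree $d$ on $\Gamma$.

\begin{lemm}
\label{lemm:up}
Let $Y$ be a $G$-variety of dimension $2$ or $3$, and $X\to Y$ the blowup of an invariant disjoint union of points and, in dimension $3$, smooth rational curves. The pullback of a full $G$-invariant exceptional sequence on $Y$ extends to one on $X$. The new terms have $\alpha=0$ over points and $2\alpha=0$ over curves.
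\end{lemm}

\begin{proof}
By Orlov's formula \cite{Or}, it suffices to append $\cO_E(-jE)$, for $0\le j\le\dim Y-2$, over each point, and $\cO_E,\cO_E(1)$ over each curve. Only $\cO_E(1)$ lacks a canonical linearization for its stabilizer, and it has a two-dimensional space of sections.
\end{proof}

\begin{lemm}
\label{lemm:complete}
Let $f\colon X\to Y$ be the blowup of a threefold in a smooth rational curve $\Gamma$. Let $(B_1,\dots,B_n,L)$ be a full exceptional sequence on $Y$, with $L$ a line bundle. Let $G$ act on $X$, but not necessarily on $Y$. Then a $G$-invariant exceptional sequence of length $n+2$ containing all $f^*B_i$ extends to a full $G$-invariant one.
\end{lemm}

\begin{proof}
Put $d=\deg L|_\Gamma$. The left orthogonal of the $f^*B_i$ is generated by
\[
f^*L,\quad \cO_E(d-1),\quad \cO_E(d).
\]
This sequence is strong, and its first two terms are orthogonal. So it generates the derived category of an acyclic quiver with three vertices and no relations. Mutate the two remaining terms of the given sequence into this category. The orthogonal of an exceptional pair there is generated by one exceptional object $F$, by \cite{CB}. Thus the left orthogonal of the given sequence is $\langle F\rangle$. It is $G$-invariant, so $g^*F$ is a shift of $F$. The shift is zero, since $g^*$ is exact on sheaves.
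\end{proof}

\section{Surfaces}
\label{sect:surf}

\subsection*{Root lattices}
For a rational $G$-surface $S$, let $R(S)$ be the orthogonal complement of $\Pic(S)^G$ in $\Pic(S)$, with the negative of the intersection form. Blowing up an orbit of length $m$ adds an orthogonal summand $A_{m-1}$.

By \cite{Is1}, a $G$-minimal rational surface $S_0$ is a Del Pezzo surface of invariant Picard rank one, or a conic bundle of invariant Picard rank two. Moreover:
\begin{itemize}
\item If $K_{S_0}^2\ge5$, then $S_0$ is $\bP^2$, $\bF_n$, or a Del Pezzo surface of degree $6$ or $5$, and $R(S_0)$ is $0$, $A_1$, $A_1\oplus A_2$, or $A_4$.
\item If $K_{S_0}^2\le4$, then $R(S_0)$ is $D_5$, $E_6$, $E_7$, or $E_8$ in the Del Pezzo case, and $D_r$ for a conic bundle with $r\ge4$ singular fibers.
\end{itemize}
We say that $S$ is \emph{of type $A$} if $R(S)$ is a sum of lattices $A_n$. Equivalently, one, and then every, $G$-minimal surface obtained by contracting $S$ has degree at least $5$.

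The map $(\rk,c_1,\chi)$ identifies $\rK_0(S)$ with $\bZ\oplus\Pic(S)\oplus\bZ$, as a $G$-module. On classes of rank zero, $\chi(x,y)=-c_1(x)\cdot c_1(y)$. Therefore
\begin{equation}
\label{eqn:R}
(\rK^-(S),\chi)\simeq R(S).
\end{equation}

\begin{prop}
\label{prop:typeA}
Let $S$ be a rational $G$-surface, and let $G$ act on $\bP^1$ in any way. The following are equivalent:
\begin{enumerate}
\item $S$ is of type $A$,
\item $S$ has a full $G$-invariant exceptional sequence,
\item $S\times\bP^1$ has a full $G$-invariant exceptional sequence.
\end{enumerate}
If $S$ is of type $A$ and satisfies {\bf (Am)}, it has a full $G$-equivariant exceptional sequence.
\end{prop}

\begin{proof}
For $(1)\Rightarrow(2)$ and the last assertion, we use the standard sequences, as in \cite{BBT,ESS}. By Lemma~\ref{lemm:up}, we may assume that $S$ is minimal. On $\bP^2$, take $(\cO,\cO(1),\cO(2))$. On $\bF_n$, take
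\[
(\cO,\cO(F),\cO(\Sigma),\cO(\Sigma+F)),
\]
with $F$ a fiber and $\Sigma$ a minimal section. In degree $6$, take $\cO$ and the pullbacks of $\cO(1)$ under the three conic bundles and the two contractions to $\bP^2$ \cite{KN}. These sequences consist of line bundles, so they are equivariant under {\bf (Am)}. In degree $5$, there is a full $\Aut(S)$-equivariant sequence \cite[Example 1.3]{CT}.

For $(2)\Rightarrow(3)$, take exterior products with $(\cO,\cO(1))$.

Assume that (3) holds and (1) fails. Then $R=R(S)$ is an orthogonal sum $R_0\oplus R_1$ of root lattices, with $R_0$ one of $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$. By \eqref{eqn:R}, using rank and degree on $\bP^1$, we have $\rK^-(S\times\bP^1)=R\oplus R$, with
\[
\chi\bigl((x,y),(x',y')\bigr)=(x,x')+(x,y')-(y,x').
\]
This form has determinant $\det(R)^2$. It is symmetric on each $M_i$ of Lemma~\ref{lemm:orbits}, so the first projection embeds $M_i$ isometrically into $R$. The root system of a nonzero $M_i$ is irreducible, so the image lies in $R_0$ or in $R_1$.

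Let $N_\nu$ be the sum of the nonzero $M_i$ mapping to $R_\nu$, and $d_\nu$ the product of the corresponding $m_i$. The form $\chi$ on $N_\nu$ has determinant $d_\nu\neq0$, and it factors through the projection $N_\nu\to R_\nu\oplus R_\nu$. Both projections are thus injective; comparing ranks, they have finite cokernels. So $d_\nu\ge\det(R_\nu)^2$, and $d_0d_1=\det(R)^2$ forces equality. For the summands of $N_0$, we obtain
\[
\prod m_i=\det(R_0)^2,\qquad \sum(m_i-1)=2\rk R_0,\qquad m_i-1\le\rk R_0.
\]
For $E_6,E_7,E_8$, the product is at most $9$ and the sum is at least $12$, which is impossible. For $D_r$, the product is $16$. The single factor $16$ gives an odd sum. The factors $2,8$ give $r=4$ and violate the last inequality. All other factorizations give a sum at most $6<2r$.
\end{proof}

\subsection*{Nonlinearizable products}
The idea of using monodromy to keep a piece of cohomology inside one block is found in \cite{BFGMP}. Quantum cohomology has been applied to products of threefolds with $\bP^1$ in \cite{GX,CKPZ}.

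\begin{prop}
\label{prop:product}
If a rational $G$-surface $S$ is not of type $A$, then $W=S\times\bP^1$ is not coarsely linearizable, for any action on $\bP^1$.
\end{prop}

\begin{proof}
We may assume that $S$ is $G$-minimal. Proposition~\ref{prop:reduced} uses the rationality of just one twist, over the function field of a curve, so by the Lefschetz principle we may take $k=\bC$. We show that $A^G$ is not reduced.

Let $\sW$ be the Weyl group of $R(S)$ and $\varrho$ its reflection representation, which is irreducible. As a $\sW$-module, $\rH^*(W)$ is a sum of trivial representations and two copies of $\varrho$, and
\begin{equation}
\label{eqn:same}
\rH^*(W)^{\sW}=\rH^*(W)^G.
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{$\sW$ acts on $A$ by algebra automorphisms.}
We can deform $S$ to a blowup of $\bP^2$ in general points so that $R(S)$ is spanned by some of the simple roots
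\[
h-e_1-e_2-e_3,\qquad e_i-e_{i+1}.
\]
This is clear in the Del Pezzo case. For a conic bundle, contract one component in each singular fiber to reach $\bF_n$. Changing one choice if necessary, $n$ is odd. Deform $\bF_n$ to $\bF_1$, together with the ruling and the points. The fiber class becomes $h-e_1$, and only the root $e_1-e_2$ is omitted.

Reflections in these roots correspond to reordering the points or to a quadratic transformation. By deformation invariance, they preserve the Gromov--Witten invariants of $S\times\bP^1$, as in \cite[Section 5.1]{GP}. By \eqref{eqn:same}, they also fix the specialization \eqref{eqn:A}.

\medskip\noindent
\textbf{Step 2.} \emph{$\sW$ fixes the primitive idempotents of $A$.}
These are linearly independent and permuted by $\sW$. An orbit of length greater than one would span a permutation representation $1\oplus\varrho^{\oplus b}$, with $b\ge1$. Its character is nonnegative. But some element of $\sW$ has trace at most $-2$ on $\varrho$: take a change of $2\lfloor r/2\rfloor$ signs for $D_r$, the longest element of a subsystem $D_4$ for $E_6$, and $-1$ for $E_7$ and $E_8$.

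\medskip\noindent
\textbf{Step 3.} Choose a local factor $eA$ on which $\sW$ acts nontrivially. Its maximal ideal $\mathfrak m$ is nonzero. The Poincar\'e pairing on $eA$ is nondegenerate, associative, and $\sW$-invariant. Hence $\mathfrak m^\perp$ is a one-dimensional ideal, so it lies in $\mathfrak m$. It is dual to the trivial representation $eA/\mathfrak m$, and thus contains a nonzero nilpotent element of $A^{\sW}=A^G$.
\end{proof}

\subsection*{Linearization and exceptional sequences}

\begin{theo}
\label{theo:surf}
For a rational $G$-surface $S$, the following are equivalent:
\begin{enumerate}
\item $S$ has a full $G$-equivariant exceptional sequence,
\item $S$ is of type $A$ and satisfies {\bf (Am)},
\item $S$ is coarsely linearizable,
\item $S\times\bP^1$ is coarsely linearizable, for some action on $\bP^1$.
\end{enumerate}
\end{theo}

\begin{proof}
Line bundles on $S$ are exceptional, so $(1)\Leftrightarrow(2)$ follows from Lemma~\ref{lemm:lin} and Proposition~\ref{prop:typeA}. Clearly (3) implies (4), with the trivial action on $\bP^1$. Proposition~\ref{prop:product} gives $(4)\Rightarrow(2)$.

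For $(2)\Rightarrow(3)$, we may assume that $S$ is minimal. By (1) and Lemma~\ref{lemm:lin}, the class of a point lifts to $\rK_0^G(S)$. The lift descends to every twist of $S$, where its second Chern class is a zero-cycle of degree $-1$. A form of $\bF_n$, or a Del Pezzo surface of degree at least $5$, with a zero-cycle of degree one has a rational point and is rational; see \cite{AB,Is2}.
\end{proof}

\section{Threefolds}
\label{sect:three}

\subsection*{Classification}
We number the families of smooth Fano threefolds as in \cite{MM}. Let $Q_3$ be the quadric, $V_5$ the quintic Del Pezzo threefold, $X_{22}$ a prime Fano threefold of genus $12$, and $\Fl\subset\bP^2\times\bP^2$ the flag variety.

There are $59$ families with $h^{1,2}=0$. We use the following description, read off from the classification \cite{MM} and the lists of extremal contractions in \cite{Mat}.

\medskip\noindent
\textbf{(a)} In $47$ families, $X$ has a birational morphism $f\colon X\to Y$, unique up to automorphisms of $Y$, with $Y$ as follows:
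\begin{center}
\begin{tabular}{c|l}
$Y$ & families\\ \hline
$\bP^3$ & 1.17, 2.27, 2.30, 2.33, 2.35, 3.12, 3.16, 3.18, 3.23,\\
 & 3.25, 3.26, 3.29, 3.30, 4.6, 4.9, 4.12, 5.2\\
$Q_3$ & 1.16, 2.29, 2.31, 3.10, 3.15, 3.19, 3.20, 4.4, 5.1\\
$V_5$ & 1.15, 2.20, 2.22, 2.26\\
$X_{22}$ & 1.10\\
$\bP^1\times\bP^2$ & 2.34, 3.5, 3.8, 3.21, 3.22, 3.24, 3.28, 4.5, 4.10, 4.11\\
$\Fl$ & 2.32, 4.7\\
$(\bP^1)^3$ & 3.27, 4.3, 4.8, 4.13
\end{tabular}
\end{center}
The morphism $f$ blows up a disjoint union of points and smooth rational curves, and then a disjoint union of smooth rational curves lying in fibers of the first blowup. Either center may be empty. By uniqueness, $\Aut(X)$ acts on $Y$. It preserves the first center, which is the fundamental locus of $f^{-1}$, and then, for the same reason, the second.

\medskip\noindent
\textbf{(b)} In families 2.24, 2.36, 3.17, and 3.31, $X$ has a unique structure of a $\bP^1$-bundle, over $\bP^2$ or $\bP^1\times\bP^1$. There is an $\Aut(X)$-invariant divisor class of degree one on the fibers. For 2.36 and 3.31, it is the negative section. For 2.24 and 3.17, it is the hyperplane class of the factor $\bP^2$ in which the defining equation is linear.

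\medskip\noindent
\textbf{(c)} In family 2.21, both extremal contractions $f_1,f_2$ are blowups of $Q_3$ in a rational normal quartic.

\medskip\noindent
\textbf{(d)} In family 3.13, there are exactly three conic bundles $p_i\colon X\to\bP^2$. Any two of them present $X$ as the blowup of $\Fl$ in a smooth rational curve.

\medskip\noindent
\textbf{(e)} In the remaining six families, $X=S\times\bP^1$, with $S$ a Del Pezzo surface of degree at most $6$, and $\Aut(X)=\Aut(S)\times\mathrm{PGL}_2$.

\subsection*{Three symmetric families}
Invariant decompositions for the next three families were constructed by Kuznetsov \cite{Kuz}. We give a direct proof of what we need.

\begin{lemm}
\label{lemm:sym}
The flag variety and the threefolds in {\rm (c)} and {\rm (d)} have full exceptional sequences invariant under all automorphisms. On $\Fl$, the terms are vector bundles of rank at most two.
\end{lemm}

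\begin{proof}
\emph{The flag variety.} Let $\cO(H_i)$ and $\cT_i$ be the pullbacks of $\cO(1)$ and $T_{\bP^2}(-1)$ under the projections $p_1,p_2$. Consider
\[
(\cO,\ \cT_1,\ \cT_2,\ \cO(H_1),\ \cO(H_2),\ \cO(H_1+H_2)).
\]
The triple $(\cO,\cT_i,\cO(H_i))$ is exceptional and generates $p_i^*\rD^b(\bP^2)$. For $j\ne i$, the bundles $\cO(-H_j)$ and $\cO(-H_1-H_2)$ have degree $-1$ on the fibers of $p_i$. Together with the Euler sequence
\[
0\to\cO(-H_j)\to\cO^3\to\cT_j\to0,
\]
this gives all remaining vanishings. The category generated by the sequence contains $\cO(H_2)$, $\cO(H_2+H_1)$, and $\cO(H_2-H_1)$, the last being the kernel of the surjection $\cT_2\to\cO(H_1)$. So it contains $p_1^*\rD^b(\bP^2)$ and its twist by $\cO(H_2)$, and the sequence is full.

\medskip\noindent
\emph{Family 3.13.} With the analogous notation, the sequence
\[
(\cO,\ \cT_1,\ \cT_2,\ \cT_3,\ \cO(H_1),\ \cO(H_2),\ \cO(H_3))
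\]
is invariant. It is exceptional, since any two terms come from a common flag variety. Apply Lemma~\ref{lemm:complete}, with $L=\cO(H_1+H_2)$.

\medskip\noindent
\emph{Family 2.21.} On $Q_3$, we have the full exceptional sequence
\begin{equation}
\label{eqn:kap}
(\cO,\cS,\cO(1),\cO(2)),
\end{equation}
where $\cS$ is the spinor bundle with $c_1=1$ \cite{Kap}. Put $\cS_i=f_i^*\cS$ and $\cO(H_i)=f_i^*\cO(1)$. Let $E\to\Gamma$ be the exceptional divisor of $f_1$, so that $H_2=2H_1-E$ and $-K_X=H_1+H_2$. By Lemma~\ref{lemm:complete}, it suffices to show that
\[
(\cO,\ \cS_1,\ \cS_2,\ \cO(H_1),\ \cO(H_2))
\]
is exceptional. Since $\cO(H_2)$ is the kernel of $\cO(2H_1)\to\cO_E(8)$, all Ext groups from it to $\cO$, $\cS_1$, $\cO(H_1)$ vanish. By symmetry, only $\Ext^*(\cS_2,\cS_1)=0$ remains to be checked.

The two sections of $\cO_E(1)$ define a bundle $\cF$ of rank two,
\[
0\to\cF\to\cO(H_1)^2\to\cO_E(5)\to0.
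\]
From this sequence, $\Ext^*(\cF,\cS_1)=0$, and
\[
c_1(\cF)=H_2,\quad \chi(\cF)=4,\quad h^0(\cF)\ge4,\quad h^0(\cF(-H_2))=0.
\]
We claim that $\cF\simeq\cS_2$. A curve $\ell$ contracted by $f_2$ has $H_1\cdot\ell=1$ and $E\cdot\ell=2$. It thus maps isomorphically to a line meeting $\Gamma$ in a subscheme $Z$ of length two. Sections of the line bundle of degree one on $\Gamma$ restrict bijectively to $Z$, so $\cF|_\ell(-1)$ has no sections. As $\cF|_\ell$ has degree zero, it is trivial. Hence $\cF=f_2^*\cF'$, for a vector bundle $\cF'$ on $Q_3$.

Riemann--Roch gives $\chi(\cF')=6-2\deg c_2(\cF')$, so $c_2(\cF')$ has degree one. Since $h^0(\cF'(-1))=0$, a nonzero section of $\cF'$ vanishes exactly on a line. The Serre construction applied to a line in $Q_3$ yields $\cS$, which proves the claim.
\end{proof}

\subsection*{Linearizable Fano threefolds}

\begin{theo}
\label{theo:three}
Let $X$ be a smooth Fano $G$-threefold.
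\begin{enumerate}
\item $X$ has a full $G$-invariant exceptional sequence if and only if $h^{1,2}(X)=0$ and $X$ is not a product $S\times\bP^1$ with $S$ not of type $A$.
\item If $h^{1,2}(X)=0$ and $X$ is coarsely linearizable, then $X$ has such a sequence.
\item If, in addition, $G$ does not contain $C_2\times C_2$, then every such sequence is $G$-equivariant.
\end{enumerate}
\end{theo}

\begin{proof}
\textbf{Step 1.} A full exceptional sequence forces Hochschild homology to be concentrated in degree zero, whence $h^{1,2}=0$. Assuming this, we go through the classification.

In case (a), Lemma~\ref{lemm:up} reduces the problem to $Y$. On products of projective spaces, use products of Beilinson sequences, ordered by total degree. On $Q_3$, use \eqref{eqn:kap}, and on $\Fl$, Lemma~\ref{lemm:sym}. The threefolds $V_5$ and $X_{22}$ carry full exceptional sequences of four vector bundles, each preserved by all automorphisms; see \cite{OrV5,Fae} and \cite[Theorem 1.1]{Kuz}.

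In case (b), pull back an invariant sequence of line bundles from the base, and append its twist by the invariant class of fiber degree one \cite{Or}. Cases (c) and (d) are Lemma~\ref{lemm:sym}, and case (e) is Proposition~\ref{prop:typeA}. This proves (1), and (2) follows from Proposition~\ref{prop:product}.

\medskip\noindent
\textbf{Step 2.} Under the assumptions of (2), $X$ satisfies {\bf (Am)}. We claim that $\Ob(X,H)=0$ for all $H\subseteq G$ of odd order.

By \eqref{eqn:rank}, invariant bundles of rank one or two can be linearized for groups of odd order. So can the new terms in Lemma~\ref{lemm:up}. We thus get a full $H$-equivariant sequence in case (b), and in case (a) unless $Y$ is $V_5$ or $X_{22}$. In case (c), $H$ preserves $f_1$, and the same argument applies. It also applies in case (d) when $H$ fixes each $H_i$. In case (e), use Proposition~\ref{prop:typeA}.

By Lemmas~\ref{lemm:lin} and \ref{lemm:up}, we are left with $X=V_5$, $X=X_{22}$, and family 3.13 with $H$ permuting the $H_i$ cyclically. As $\Ob(X,H)$ is killed by $|H|$, it is enough to show that it is a $2$-group.

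The Chern character is injective on $\rK_0(X)$. The leading term of an invariant class is a rank, an invariant divisor class, an invariant curve class, or an integral multiple of a point. It suffices to realize each of these, up to a power of $2$, as the leading term of a class in $\rK_0^H(X)$. For ranks use $\cO$, and for divisors use {\bf (Am)}. The class $\sum(-1)^i[\Omega^i_X]$ has Chern character $c_3(X)$, of degree $4$ or $8$.

It remains to treat curves. On $V_5$ and $X_{22}$, let $L$ be the ample generator of $\Pic(X)$. The classes
\[
([L]-1)^2,\qquad [\det T_X]+2-[T_X]
\]
have leading terms $L^2$ and $c_2(X)$. Their degrees are $5$ and $12$ on $V_5$, and $22$ and $24$ on $X_{22}$. In family 3.13, an invariant curve class has degrees $(n,n,n)$ with respect to the $H_i$. Inducing $([\cO(H_1)]-1)^2$ from the stabilizer of $H_1$ gives the leading term $H_1^2+H_2^2+H_3^2$, of degrees $(2,2,2)$. The claim follows.

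\medskip\noindent
\textbf{Step 3.} Let $E$ be a term of a full $G$-invariant exceptional sequence, with stabilizer $G_E$. By Step 2 and Lemma~\ref{lemm:lin}, $\alpha(E)$ vanishes on the Sylow subgroups of $G_E$ of odd order. A $2$-group not containing $C_2\times C_2$ is cyclic or generalized quaternion, and has trivial Schur multiplier. Under the assumption of (3), $\alpha(E)$ therefore vanishes on all Sylow subgroups, and so on $G_E$.
\end{proof}

By Lemma~\ref{lemm:up}, the sequences in (2) and (3) extend to all threefolds obtained from $X$ by successive equivariant blowups of points and smooth rational curves.

\begin{exam}
\label{exam:klein}
Let $G=C_2\times C_2\subset\mathrm{PGL}_2$ act linearly on
\[
\bP^3=\bP(k\oplus\mathfrak{sl}_2),
\]
and let $X$ be the blowup of the conic of nilpotent elements in $\bP(\mathfrak{sl}_2)$. This is a linearizable Fano threefold, in family 2.30. The exceptional object $\cO_E(1)$ is invariant. It cannot be linearized, since the projective action of $G$ on its two-dimensional space of sections has no linear lift. By Lemma~\ref{lemm:lin}, $X$ has no full $G$-equivariant exceptional sequence.
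\end{exam}

\section{Higher dimensions}
\label{sect:four}

\subsection*{Prokhorov's quartic}
Let $\zeta$ be a primitive cube root of unity. The index $j$ will run over $\bZ/3$. Consider the quartic Del Pezzo surface $S\subset\bP^4$ given by
\[
u^2+\sum_j\zeta^j\xi_j^2=v^2+\sum_j\zeta^{2j}\xi_j^2=0,
\]
with the action of $G=C_3\rtimes C_4$ generated by
\begin{align*}
\gamma(\xi_0,\xi_1,\xi_2,u,v)&=(\xi_1,\xi_2,\xi_0,\zeta u,\zeta^2v),\\
\sigma(\xi_0,\xi_1,\xi_2,u,v)&=(\xi_0,\xi_2,\xi_1,-v,u).
\end{align*}
By \cite[Theorem 1.2]{Pro}, $\Pic(S)^G\simeq\bZ$, so $R(S)=D_5$.

The proof of stable linearizability in \cite{TZ} projects a universal torsor from a tangent space. We project a smaller torsor, under a two-dimensional torus. Shrinking the torsor to save variables goes back to \cite{BCSS,SB}. We also recall a use of two-dimensional tori for quartic Del Pezzo surfaces over nonclosed fields in a preprint of T.~Rudd, for which we have no precise reference.

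\begin{prop}
\label{prop:two}
The action on $S\times\bP^2$, trivial on the second factor, is linearizable.
\end{prop}

\begin{proof}
Let $T=\mathbb G_m^3/\mathbb G_m\subset\bP^2$. Write points of $T^4$ as $(x_i)_{i\in\bZ/4}$, where $x_i$ has homogeneous coordinates $x_{ij}$. Put $\epsilon_i=(-1)^i$ and
\[
y_{ij}=\zeta^{\epsilon_ij}x_{ij}x_{i+1,j},\qquad
M=\Bigl\{x\in T^4 : \sum_jy_{ij}=0\ \text{ for all } i\Bigr\}.
\]
Let $G$ act by
\[
(\gamma x)_{ij}=x_{i,j+1},\qquad (\sigma x)_{ij}=x_{i+1,-j}.
\]
This preserves $M$, because
\begin{equation}
\label{eqn:y}
\gamma^*y_{ij}=\zeta^{-\epsilon_i}y_{i,j+1},\qquad \sigma^*y_{ij}=y_{i+1,-j}.
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{$M$ is a torsor over an open subset of $S$.}
Let $L\subset\bP^2$ be the line of vectors with coordinate sum zero. For two such vectors $a,b$, put $c_j=a_jb_j$ and $[a,b]=a_jb_{j+1}-a_{j+1}b_j$, which is independent of $j$. These four bilinear forms embed $L\times L$ into $\bP^3$ as the quadric
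\begin{equation}
\label{eqn:segre}
[a,b]^2=\sum_jc_j^2-2\sum_jc_{j+1}c_{j+2}.
\end{equation}
Define $\pi\colon M\to\bP^4$ by
\[
w_j=\prod_ix_{ij},\qquad \xi_j=w_{j+1}+w_{j+2},\qquad u=[y_0,y_2],\quad v=[y_1,y_3].
\]
We have
\[
y_{0j}y_{2j}=\zeta^{2j}w_j,\qquad y_{1j}y_{3j}=\zeta^jw_j.
\]
Substituting these into \eqref{eqn:segre} gives exactly the two equations of $S$. By \eqref{eqn:y}, $\pi$ is equivariant.

The homomorphism $T^4\to T^4$, $x\mapsto(x_ix_{i+1})$, has image $\{s : s_0s_2=s_1s_3\}$ and kernel
\[
\{(\lambda,\lambda^{-1},\lambda,\lambda^{-1})\}\simeq T.
\]
So $M$ is a $T$-torsor over the variety of $(y_i)\in(L\cap T)^4$ for which the vectors $(\zeta^{-2j}y_{0j}y_{2j})_j$ and $(\zeta^{-j}y_{1j}y_{3j})_j$ are proportional. By \eqref{eqn:segre}, this variety is the open subset $w_0w_1w_2\ne0$ of $S$. In particular, $M$ is irreducible.

\medskip\noindent
\textbf{Step 2.} \emph{$M\sim_GS\times\bP^2$.}
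The generic fiber of $\pi$ descends to a torsor under a two-dimensional torus over $F=k(S)^G$. It becomes trivial over $k(S)^{\langle\gamma\rangle}$, since $x_0=(1:1:1)$ defines a $\gamma$-invariant section. It also becomes trivial over $k(S)^{\langle\sigma\rangle}$, by Hilbert's Theorem 90: the characters $\lambda_1/\lambda_0$ and $\lambda_0/\lambda_2$ form a basis and are exchanged by $\sigma$.

These extensions of $F$ have degrees $4$ and $3$, so the torsor is trivial. Two-dimensional tori are rational \cite{Vos}. Hence $k(M)$ is generated over $k(S)$ by two algebraically independent invariant functions.

\medskip\noindent
\textbf{Step 3.} \emph{$M$ is linearizable.}
Introduce affine coordinates $(d_i,z_i)$ on the $i$th copy of $\bP^2$ by
\[
x_{ij}=d_i+z_i\zeta^{-\epsilon_ij}+\zeta^{\epsilon_ij}.
\]
The equations of $M$ become
\[
d_i+z_id_{i+1}+z_{i+1}=0,\qquad i\in\bZ/4.
\]
This system is linear in the $d_i$, with determinant $1-z_0z_1z_2z_3$. For $z=0$, its solution $d=0$ gives a point of $T^4$. Since $M$ is irreducible, $z\colon M\dashrightarrow\bA^4$ is birational. Finally,
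\[
\gamma^*z_i=\zeta^{\epsilon_i}z_i,\qquad \sigma^*z_i=z_{i+1},
\]
so the action on $\bA^4$ is linear.
\end{proof}

By Proposition~\ref{prop:product}, $\bP^2$ cannot be replaced by $\bP^1$ here.

\subsection*{Failure in dimensions four and higher}

\begin{theo}
For every $m\ge2$, the Fano variety $S\times\bP^m$, with trivial action on the second factor, is linearizable and has a full exceptional sequence. For no $m\ge0$ does $S\times\bP^m$ have a full $G$-invariant exceptional sequence.
\end{theo}

\begin{proof}
Linearizability follows from Proposition~\ref{prop:two}. Both factors have full exceptional sequences, and so does their product.

By \eqref{eqn:R}, $\rK^-(S\times\bP^m)=D_5\otimes\rK_0(\bP^m)$, and $\chi$ has determinant $4^{m+1}$ on this lattice. By Lemma~\ref{lemm:orbits}, the length of every orbit in a full $G$-invariant exceptional sequence would be a power of $2$. The normal subgroup $C_3$ would then fix every term, and act trivially on $\rK_0(S\times\bP^m)$. This is impossible, since the automorphism group of a quartic Del Pezzo surface acts faithfully on its Picard group.
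\end{proof}

\end{document}
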